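\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bq}{\bar{\mathfrak{q}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\title{Flavour-resolved positivity of hexagon perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hexagon formalism expresses correlation functions of $\mathcal N=4$ supersymmetric Yang-Mills theory as sums over mirror magnons, whose scattering produces negative powers of the coupling $g$. The known rule for the order in $g$ of a hexagon depends on how many magnons sit on each mirror edge, but not on their flavours. We derive a stronger, flavour-dependent bound from Yangian symmetry, for any number of arbitrary bound states. Its new term compensates the negative powers generated by $Z$-markers, so that positivity extends to the dressed form factors out of which correlators are built. It also gives an all-loop selection rule for R-symmetry structures. Allowing physical magnons on all three physical edges, we find the optimal bound at given occupation numbers. Physical magnons cause no loss of positivity when the three mirror occupation numbers obey the triangle inequalities.
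\end{abstract}

\section{Introduction}

Integrability was first found in the spectral problem of planar $\mathcal N=4$ supersymmetric Yang-Mills theory~\cite{review} and has since been extended to correlation functions. In the hexagon approach~\cite{BKV} a correlator is cut into hexagonal patches with known form factors. The patches are glued back by summing over mirror magnons on their shared edges. The method applies to four- and higher-point functions~\cite{ES,FK1} and to non-planar corrections~\cite{EJPS,HH1}. Processes with magnons on several edges remain hard to evaluate, see \textit{e.g.}\ refs.~\cite{FK2,multi,FG,EG}. It is therefore important to know in advance which mirror states can contribute at a given order in $g$. This is not obvious, because magnons from different edges scatter with negative powers of $g$.

The question was addressed by Eden, Jiang, de Leeuw, Meier, le Plat and Sfondrini~\cite{pos}. Consider a hexagon with $N_i$ mirror magnons and bridge length $\ell_i$ on its $i$th mirror edge, and set
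\begin{equation}
N=N_1+N_2+N_3,\qquad k_i=2N_i-N .
\end{equation}
At most one $k_i$ is positive, and the $N_i$ obey the triangle inequalities when none is. According to ref.~\cite{pos} the hexagon is $O(g^p)$ with\footnote{The parity term is printed there as $(1+(-1)^N)/2$. The triple-scattering identity of that paper gives $p_0=1$ for $N_1=N_2=N_3=1$, as in eq.~\eqref{p0}.}
\begin{equation}\label{p0}
p=\sum_iN_i\ell_i+p_0,\qquad
p_0=\begin{cases}k_i^2&\text{if some }k_i>0,\\ N \bmod 2&\text{otherwise.}\end{cases}
\end{equation}
The argument rests on a cancellation in three-body scattering, which was observed rather than derived. Bargheer, Caetano, Fleury, Komatsu and Vieira obtained the same rule from the decoupling property of the form factors~\cite{HH2}, see also ref.~\cite{FG}. To our knowledge it is still the best general estimate.

This leaves two problems. Firstly, the mirror states that reproduce gauge theory are dressed by $Z$-markers~\cite{FK1,FK2}, which the estimate of ref.~\cite{pos} does not include. The markers multiply a hexagon by a flavour-dependent power of $g$, which can be negative and quadratic in the $N_i$. No flavour-blind estimate of the undressed hexagon can control it. Secondly, suppose that $M_i$ physical magnons face the $i$th mirror edge. The estimate of ref.~\cite{pos} then drops by $M_1+M_2+M_3$ even when the triangle inequalities hold.

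In this paper we solve both problems. For mirror magnons with arbitrary bound-state numbers we show that
\begin{equation}\label{mainF}
p\ \geq\ \sum_iN_i\ell_i+p_0+F ,
\end{equation}
where $F\geq0$ is an explicit function of their R-charges, defined in eq.~\eqref{F}. The term $F$ always suffices to compensate the markers. With physical magnons we show that
\begin{equation}\label{mainM}
p\ \geq\ \sum_iN_i\ell_i+p_0-\sum_iM_i\max(k_i,0),
\end{equation}
and that this is attained for all $N_i$ and $M_i$. Our only inputs are the standard properties of the form factors recalled in sections~\ref{sec:single} and~\ref{sec:weak}, together with decoupling for the proof of optimality. As in ref.~\cite{pos}, all estimates concern the integrand.

We set up the problem in section~\ref{sec:review}, where we also state three rules for multiple scattering. In section~\ref{sec:pos} we use them to derive the bounds. Section~\ref{sec:app} applies the results to correlators of BPS operators, and we conclude in section~\ref{sec:concl}. The three rules are proved in appendix~\ref{app:rules} and the optimality of eq.~\eqref{mainM} in appendix~\ref{app:sharp}.

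\section{Review of hexagon form factors}\label{sec:review}

\subsection{Form factor for a single hexagon}\label{sec:single}

Following ref.~\cite{pos}, we assign to each hexagon half of the measure and half of the bridge factor of its mirror magnons,
\begin{equation}\label{hex}
\mathcal H=\sqrt{\mu_{\mathbf u}\mu_{\mathbf v}\mu_{\mathbf w}}\;
e^{-\frac12(\ell_1\tilde E_{\mathbf u}+\ell_2\tilde E_{\mathbf v}+\ell_3\tilde E_{\mathbf w})}\,
\langle\mathfrak h|\mathbf z^{4\gamma},\mathbf u^{3\gamma},\mathbf y^{2\gamma},\mathbf v^{\gamma},\mathbf x^{0\gamma},\mathbf w^{-\gamma}\rangle .
\end{equation}
The sets $\mathbf u,\mathbf v,\mathbf w$ contain $N_1,N_2,N_3$ mirror bound states. The sets $\mathbf x,\mathbf z,\mathbf y$, which face them in this order, contain $M_1,M_2,M_3$ fundamental physical magnons. We omit the cross-ratio-dependent weights, which are of order one. The hexagon is cyclically symmetric~\cite{BKV,BCF}.

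Up to a sign, the form factor is $\prod_{m<m'}h_{mm'}$ times an element of the string-frame $su(2|2)$ S-matrix $S$ that reverses the order of all magnons~\cite{BKV,Beisert,AFZ}. The undotted indices label the incoming state and the conjugates of the dotted ones label the outgoing state. Indices always refer to magnons that have been crossed to a common edge. The highest-weight fermionic amplitude is normalised to $\pm1$. By unitarity and the Yang-Baxter equation, every sequence of two-body exchanges that reverses the order gives the same $S$, even if some pairs are exchanged repeatedly.

Rapidities are fixed and generic throughout. We write $f=O(g^p)$ if the expansion of $f$ in $g^{1/2}$ has no term below $g^p$, and $f\sim g^p$ if it starts exactly there.

\subsection{Weak-coupling expansions}\label{sec:weak}

\paragraph{Scalar factors.}
For all bound-state numbers $\mu\sim e^{-\tilde E}\sim g^2$. The orders of $h$ follow from its weak-coupling expansion and its crossing relations~\cite{BKV,BGKV,FK2}. Two mirror magnons on the same edge have $h\sim g^2$, and
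\begin{equation}
h(u^{3\gamma},w^{-\gamma})\sim g^{-2},\qquad h(u^{3\gamma},v^{\gamma})\sim h(v^{\gamma},w^{-\gamma})\sim g^0 .
\end{equation}
If at least one magnon is physical, $h\sim g^0$. Everything in eq.~\eqref{hex} other than $S$ is thus of order $\sum_iN_i\ell_i+p_{\rm sc}$, with
\begin{equation}\label{psc}
p_{\rm sc}=N_2^2+(N_1-N_3)^2=\tfrac12(k_1^2+k_3^2).
\end{equation}

\paragraph{Representations.}
A bound state of $Q$ magnons lives in the space $V_Q$ of polynomials of degree $Q$ in $\psi_{1},\psi_2,\phi_1,\phi_2$. We take the $\psi_\alpha$ to commute and the $\phi_a$ to anticommute; the physical statistics differs only by signs. We use the basis of monomials and the charges
\begin{equation}
r=\#\phi_1-\#\phi_2,\qquad b=\#\phi_1+\#\phi_2 .
\end{equation}
We call $r$ the R-charge and denote by $\Lambda$ the subspace of a chain in which every magnon has $r=1$. The odd operators
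\begin{equation}
\sA_{a\alpha}=\epsilon_{\alpha\beta}\,\phi_a\frac{\partial}{\partial\psi_\beta},\qquad
\sB_{a\alpha}=\epsilon_{ab}\,\psi_\alpha\frac{\partial}{\partial\phi_b}
\end{equation}
raise $r$ by one for $a=1$ and lower it by one for $a=2$. With $x^\pm+1/x^\pm=(u\pm iQ/2)/g$ we define
\begin{equation}
U=\sqrt{x^+/x^-},\qquad \xi=\frac1{\sqrt{x^+x^-}},\qquad \kappa=\sqrt{ig(x^--x^+)/Q},
\end{equation}
so that $\kappa^2(1-\xi^2)=1$. On the various edges these quantities scale as follows:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
 &x^+&x^-&U&\xi&\kappa\\ \hline
0\gamma,\ 4\gamma&g^{-1}&g^{-1}&1&g&1\\
2\gamma&g&g&1&g^{-1}&g\\
\gamma&g&g^{-1}&g&1&1\\
3\gamma,\ -\gamma&g^{-1}&g&g^{-1}&1&1
\end{array}
\end{equation}
To a physical magnon we attach the sign $s=+1$ on the edges $0\gamma,4\gamma$ and $s=-1$ on the edge $2\gamma$.

\paragraph{Symmetries.}
We need three facts about the S-matrix~\cite{Yangian,ADLT}; for the mirror representations see also appendix~B of ref.~\cite{FK2}. Firstly, any reordering of a chain commutes with both $su(2)$ algebras and intertwines the supercharges
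\begin{equation}\label{susy}
\fq=\sum_m\fq_m=\sum_m\zeta_m\kappa_m(\sB+\xi_m\sA)_m,\qquad
\bq=\sum_m\bq_m=\sum_m\zeta_m^{-1}\kappa_m(\sA+\xi_m\sB)_m .
\end{equation}
Here we suppressed the indices $a\alpha$, and the braiding factors are
\begin{equation}
\zeta_m=\prod_{m'<m}U_{m'}^{1/2}\prod_{m'>m}U_{m'}^{-1/2}.
\end{equation}
Secondly, it intertwines the Yangian partner of the R-charge,
\begin{equation}\label{yang}
\begin{aligned}
\hat r&=\sum_mu_mr_m+\sum_{m>m'}(K_{mm'}-K_{m'm}),\\
K_{mm'}&=\nu_0\,\mathsf R^-_m\mathsf R^+_{m'}+\nu_1\,\epsilon^{\alpha\beta}\big(\fq_{2\alpha,m}\,\bq_{1\beta,m'}-\bq_{2\alpha,m}\,\fq_{1\beta,m'}\big).
\end{aligned}
\end{equation}
The $\mathsf R^\pm$ are the R-symmetry ladder operators, and $\nu_0,\nu_1$ are numerical constants whose values we shall not need. Thirdly, on $\Lambda$ the two-body S-matrix is a $g$-independent rational $su(2)$ R-matrix times
\begin{equation}\label{A12}
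A_{12}=\frac{x_2^+-x_1^-}{x_2^--x_1^+}\,\frac{U_1}{U_2}.
\end{equation}
By eq.~\eqref{table}, $A_{12}\sim1$ if both magnons are mirror or both are physical. If the first is mirror and the second physical, $A_{12}=1/A_{21}\sim U_1^{s_2}$.

\subsection{Multiple scattering}\label{sec:rules}

We represent an ordered set of magnons by a \emph{path} with one step per magnon. The step goes up by one unit for the edge $\gamma$, goes down by one unit for $3\gamma$ or $-\gamma$, and is flat for a physical magnon. We measure heights so that the two endpoints have opposite heights. The \emph{level} $\eta_m$ of a magnon is the height of the midpoint of its step, so that
\begin{equation}
\zeta_m\sim g^{\eta_m}.
\end{equation}
The incoming and outgoing paths of the hexagon~\eqref{hex} both go down, up and down, with corners at the heights
\begin{equation}\label{corners}
\text{in: }\ -\tfrac{k_2}2,\ \tfrac{k_3}2,\ -\tfrac{k_1}2,\ \tfrac{k_2}2,\qquad\qquad
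\text{out: }\ -\tfrac{k_2}2,\ \tfrac{k_1}2,\ -\tfrac{k_3}2,\ \tfrac{k_2}2 .
\end{equation}
A magnon with incoming level $\eta_m$ has outgoing level $-\eta_m$. A physical magnon facing the $i$th edge has $s_m\eta_m=-k_i/2$.

By the \emph{strip} with centre $c$ we mean the range of heights $[c-\frac12,c+\frac12]$. We associate with it the diagonal matrix
\begin{equation}
\Gamma_c=\prod_{m\ \rm physical}g^{\,s_m(\eta_m-c)\,b_m}.
\end{equation}
The following rules hold for all bound-state numbers and are proved in appendix~\ref{app:rules}.

\paragraph{Rule I (strip moves).}
Reorder any block of consecutive magnons in such a way that its path lies in the strip with centre $c$ both before and after. Then $\Gamma_c^{\rm out}\,S\,(\Gamma_c^{\rm in})^{-1}=O(1)$, with $\Gamma_c$ restricted to the block.

\paragraph{Rule II (folds).}
Exchange an adjacent up-step and down-step, turning a peak into a trough or vice versa. If their total R-charge is $r$, the amplitude is $O(g^{|r|-2})$.

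\paragraph{Rule III (slides).}
Exchange two adjacent up-steps or two adjacent down-steps. If the R-charge in the left position changes by $\delta r$, the amplitude is $O(g^{|\delta r|})$.

\medskip
The triple-scattering identity of ref.~\cite{pos} is rule~I for the zigzag $(u^{3\gamma},v^\gamma,w^{-\gamma})$. There $S=O(1)$, and the factors $h$ supply the observed $g^{-2}$.

\section{Positivity at fixed flavour}\label{sec:pos}

We first consider mirror magnons only. By cyclicity we take $N_1\geq N_2,N_3$, so that $k_2,k_3\leq0$. We also fix a central strip, with
\begin{equation}
c=0\quad(N\text{ odd}),\qquad c=\pm\tfrac12\quad(N\text{ even}).
\end{equation}
Either sign may be used for even $N$.

\subsection{Flattening the paths}\label{sec:flat}

Starting from the incoming path, we fold peaks above the central strip and troughs below it until none is left. The left endpoint is not below the strip and the right one is not above it. The final path therefore descends to the strip, zigzags inside it, and descends to the right endpoint. This shape is fixed by $N$ and the endpoints, so flattening the outgoing path gives the same shape.

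The two flattened paths differ by a permutation of the up-steps and a permutation of the down-steps. All up-steps lie in the strip. Any two successive down-steps are either adjacent or both in the strip. Hence both permutations can be carried out by strip moves and by slides along the two descents.

We have thus written $S$ as a product of folds, strip moves and slides. Only the folds give negative powers of $g$. Let us count their number $n_f$.

\paragraph{Case I: $k_1\leq0$.}
For $i=1,3$ the paths~\eqref{corners} have a peak at $-k_i/2$ and a trough at $k_i/2$. These protrude from the strip by $j=-\frac{k_i}2-\frac12\mp c$, where $j\geq-1$. Removing such a protrusion takes $j(j+1)/2$ folds. Adding the four contributions,
\begin{equation}
2n_f=\tfrac12(k_1^2+k_3^2)+4c^2-1,\qquad p_{\rm sc}-2n_f=1-4c^2=N\bmod2 .
\end{equation}

\paragraph{Case II: $k_1>0$.}
Now the incoming path has no peak above the strip and only moves up. Likewise the outgoing path only moves down. Each fold sweeps out one square of the $(N_1-N_3)\times N_2$ rectangle between them, so
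\begin{equation}
n_f=N_2(N_1-N_3),\qquad p_{\rm sc}-2n_f=(N_1-N_3-N_2)^2=k_1^2 .
\end{equation}

In both cases $p_{\rm sc}-2n_f=p_0$. This proves eq.~\eqref{p0} for all bound states. We have not yet used the dependence of rules~II and~III on the R-charges.

\subsection{Improved estimate}\label{sec:flux}

Join the incoming and outgoing paths into one closed path. Its $2N$ steps correspond to the undotted and dotted indices of the magnons. The undotted index of magnon $m$ has level $\eta_m$ and R-charge $r_m$. The dotted one has level $-\eta_m$ and R-charge $\dot r_m$, which is minus the outgoing charge. The form factor vanishes unless all these charges add up to zero.

Let $\lambda\in\frac N2+\mathbb Z$ be a height. If $\lambda>c$, an \emph{excursion} at height $\lambda$ is a connected component of the part of the closed path strictly above $\lambda$. If $\lambda<c$, it is a component of the part strictly below $\lambda$. Let $q(E)$ be the total charge of the steps in an excursion $E$. Summing over the excursions at all heights, we define
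\begin{equation}\label{F}
F=\sum_E|q(E)| .
\end{equation}
For even $N$ we may take the larger of the values for $c=\pm\frac12$. This value is unaffected by a cyclic relabelling of the edges, which at most shifts the starting point of the closed path and reverses all heights. For example, if all magnons are on one edge,
\begin{equation}
F=\sum_{j=1}^{N-1}\Big|\sum_{m=1}^j(r_m+\dot r_{N+1-m})\Big| .
\end{equation}

\paragraph{Derivation of the bound.}
Insert a complete set of monomials after each move of section~\ref{sec:flat}. By rules I--III every term in the resulting finite sum is $O(g^{\Sigma-2n_f})$. Here $\Sigma$ is the sum of $|r|$ over the folds and of $|\delta r|$ over the slides. We need to show that $\Sigma\geq F$.

Assign to a fold the height of its two outer vertices, and to a slide the height of its middle vertex. A fold carries the charge $r$ across its height, and a slide carries $\delta r$. Neither carries charge across any other height in $\frac N2+\mathbb Z$, and strip moves carry none at all.

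Now follow an excursion $E$ above $\lambda>c$ while the two paths are brought together. Folds never add steps to the region above $\lambda$. Every step in that region therefore stems from a definite excursion, and every move at height $\lambda$ involves exactly one of them. After the last move the two paths and their states coincide. What remains of $E$ is then either empty or the same initial segment of both paths, and its total charge is zero.

It follows that $q(E)$ is the sum of the charges removed by the moves belonging to $E$. These moves contribute at least $|q(E)|$ to $\Sigma$. The same applies for $\lambda<c$. Since different excursions use different moves, $\Sigma\geq F$, which proves eq.~\eqref{mainF}.

\paragraph{An example.}
Let all magnons have $r_m=1$ and $\dot r_m=-1$. Every fold then carries two units of charge, and the folds belonging to one excursion all lie on the same path. Hence $F=2n_f$ and $p_0+F=p_{\rm sc}$. This is the exact order, because $S\sim1$ on $\Lambda$. For $N_1=N_2=N_3=n$ it equals $n^2$, whereas $p_0$ is $0$ or $1$.

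\subsection{\boldmath $Z$-markers}\label{sec:markers}

We use the dressing of refs.~\cite{FK1,FK2} in the form given in ref.~\cite{FG}. Each $\phi_1$ or $\phi_{\dot2}$ comes with a marker $Z^{\pm1/2}$, and each $\phi_2$ or $\phi_{\dot1}$ with $Z^{\mp1/2}$. The sign is the same on all edges and is averaged over at the end. Thus magnon $m$ carries $J_m=\pm\frac12(r_m-\dot r_m)$ markers.

Markers are removed by the rules of ref.~\cite{BKV}. Moving $Z$ to the left past a magnon gives $U^2$, and a $Z$ on the far left gives $\prod_mU_m^{-1}$. We place half of each marker on either side of its magnon; any other placement adds one-particle factors that cancel between neighbouring hexagons. The dressing then multiplies $\mathcal H$ by
\begin{equation}
\prod_m\zeta_m^{2J_m}\sim g^{D},\qquad D=2\sum_mJ_m\eta_m=\pm\sum_m\eta_m(r_m-\dot r_m).
\end{equation}
The last sum is the sum of level times charge over the closed path. Since the total charge vanishes, we may measure levels from $c$. A step at level $c+j$ lies in exactly $|j|$ excursions, so
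\begin{equation}
\pm D=\sum_{E\ \rm above}q(E)-\sum_{E\ \rm below}q(E),\qquad |D|\leq F .
\end{equation}
The dressed hexagon is therefore of order
\begin{equation}\label{dressed}
p\ \geq\ \sum_iN_i\ell_i+p_0+F+D\ \geq\ \sum_iN_i\ell_i+p_0+2\max(D,0).
\end{equation}
This establishes positivity for each of the two dressings.

The term $F$ is essential here. In the example above with $(N_1,N_2,N_3)=(n,n,0)$, one dressing has $D=-2n^2$. Equation~\eqref{p0} alone would then allow the order $g^{-2n^2}$. In fact $F=2n^2$, and the dressed hexagon starts exactly at $g^0$ when $\ell_i=0$.

\subsection{Physical magnons}\label{sec:phys}

We return to the undressed hexagon~\eqref{hex} and add physical magnons. The idea is to bring them into the central strip along monotonic stretches of the path. Passing one mirror magnon is a strip move, centred at the level of that mirror magnon.

Before any fold, we move $\mathbf z$ down and $\mathbf y$ up along $\mathbf u$ until they reach the central strip. If $k_1\leq0$ we also move $\mathbf x$ down along $\mathbf w$. If $k_1>0$, the set $\mathbf x$ sits at negative height, on a vertex that is never folded and that ends up on the final descent. In that case we move it up this descent after the folds. The outgoing path is the reflection of the incoming one and is treated in the same way.

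Vertices in the central strip are never folded, so the folds are those of section~\ref{sec:flat}. A physical magnon that obstructs a slide can be moved to the other side of the strip by a strip move. Thus $S$ is $O(g^{-2n_f})$ up to the matrices $\Gamma$ of rule~I, which we now collect.

Consider one physical magnon with incoming level $\eta$. Let $c_1,\dots,c_t$ be the centres of the successive strips that it visits, and set $c_0=\eta$ and $c_{t+1}=-\eta$. Combining consecutive matrices $\Gamma$, its contribution to the order is
\begin{equation}\label{physw}
s\sum_{j=0}^{t}(c_j-c_{j+1})\,b_j,\qquad b_j\in\{0,1\}.
\end{equation}
The outer values $b_0=b$ and $b_t=\dot b$ are fixed by its undotted and dotted indices, while the others are summed over.

Suppose that the magnon faces an edge with $k_i\neq0$. The $c_j$ are then monotonic, with increments of size $\frac12,1,\dots,1,\frac12$, and $s(c_0-c_{t+1})=-k_i$. Equation~\eqref{physw} becomes
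\begin{equation}
-\operatorname{sgn}(k_i)\Big[\frac{b+\dot b}2+\sum_{j=1}^{|k_i|-1}b_j\Big].
\end{equation}
If instead $k_i=0$, then $N$ is even and the sequence is $0,c,0$, which gives $-sc\,(b-\dot b)$. The sum of these terms over all such magnons is odd in $c$. For any given component we can choose the sign of $c$ so that it is non-negative.

Let $B_i\leq2M_i$ be the sum of $b+\dot b$ over the physical magnons facing the $i$th edge. We have shown that
\begin{equation}\label{physB}
p\ \geq\ \sum_iN_i\ell_i+p_0+\sum_{i:\,k_i<0}\frac{B_i}2-\sum_{i:\,k_i>0}\Big[M_i(k_i-1)+\frac{B_i}2\Big].
\end{equation}
This implies eq.~\eqref{mainM}, which is attained for all $N_i$ and $M_i$, see appendix~\ref{app:sharp}.

\paragraph{Comparison with the earlier estimate.}
When the triangle inequalities hold, eq.~\eqref{mainM} improves the bound of ref.~\cite{pos} by $M_1+M_2+M_3$, and negative powers are absent altogether. For $k_i\geq2$ we recover its term $k_i(k_i-M_i)$, which we now know to be optimal.

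It was also argued in ref.~\cite{pos} that physical magnons with $b=\dot b=0$, such as those of the $sl(2)$ sector, leave eq.~\eqref{p0} unchanged. This does not hold for all mirror flavours. A fermionic index can turn into a bosonic one at the first mirror magnon it meets and turn back at the last. The term $M_i(k_i-1)$ in eq.~\eqref{physB} accounts for this, and appendix~\ref{app:sharp} gives a component in which it occurs.

\section{Application to BPS correlators}\label{sec:app}

Consider a tessellation of any genus, with $N_e$ magnons on a bridge $e$ of length $\ell_e$. Adding the orders~\eqref{dressed} of all hexagons bounds the order $g^{2L}$ at which this process can appear.

\paragraph{A selection rule.}
Let $J_{ij}$ be the number of markers of the $j$th magnon on edge $i$, with the sign it has when that edge is taken as the edge $\gamma$. Crossing to $3\gamma$ or $-\gamma$ reverses this sign. Reading off the levels from eq.~\eqref{corners}, we find
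\begin{equation}
D=\sum_{i=1}^3\sum_{j=1}^{N_i}J_{ij}\big(2j-N_i-1+N_{i+1}-N_{i-1}\big),
\end{equation}
with $i$ taken modulo three. The two hexagons that share a bridge see its magnons in opposite orders, so the terms $2j-N_i-1$ cancel between them.

Let $J_e$ be the total number of markers on $e$. Let $\varepsilon_{ef}$ be the number of hexagons in which $f$ follows $e$, minus the number in which it precedes $e$. This is the signed adjacency matrix of the triangulation, which also governs hexagonalization at strong coupling~\cite{BKS}. Then
\begin{equation}\label{global}
L\ \geq\ \sum_eN_e\ell_e+\frac12\sum_{\rm hexagons}p_0+\max\Big(\sum_{e,f}J_e\,\varepsilon_{ef}N_f,\ 0\Big).
\end{equation}
Suppose that the operators lie in a plane, both in spacetime and in R-space. The weight of a bridge then depends on its R-symmetry cross-ratios as $\alpha_e^{J_e}$ for one dressing and as $\bar\alpha_e^{J_e}$ for the other~\cite{FK2}. Equation~\eqref{global} therefore bounds the first loop order of each monomial in these cross-ratios.

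\paragraph{The decagon.}
Take three hexagons glued along two bridges of zero length, carrying $n_1$ and $n_2$ magnons. In the conventions of ref.~\cite{FG}, the monomial $\alpha_1^{J_1}\alpha_2^{J_2}$ requires $n_e\geq|J_e|$ and
\begin{equation}\label{deca}
L\ \geq\ n_1^2-n_1n_2+n_2^2+\max(J_2n_1-J_1n_2,\,0).
\end{equation}
For $n_1=n_2=1$ this gives one loop for $\alpha_1\alpha_2$, $1/(\alpha_1\alpha_2)$, $\alpha_1$, $1/\alpha_2$ and $\alpha_1/\alpha_2$. It gives two loops for $1/\alpha_1$ and $\alpha_2$, and three for $\alpha_2/\alpha_1$. These are exactly the eight orders that Fleury and Goncalves found by expanding the two-particle integrand, see eq.~(25) of ref.~\cite{FG}. The flavour-blind rule gives one loop for all eight.

Equation~\eqref{deca} also constrains the sum over all mirror states. Consider $\alpha_1^{-m_1}\alpha_2^{m_2}$ with $m_1,m_2\geq0$, and write $n_e=m_e+t_e$ with $t_e\geq0$. The right-hand side of eq.~\eqref{deca} is
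\begin{equation}
m_1^2+m_1m_2+m_2^2+2m_1t_1+2m_2t_2+(t_1^2-t_1t_2+t_2^2).
\end{equation}
Hence this monomial cannot appear before $m_1^2+m_1m_2+m_2^2$ loops. In particular $(\alpha_2/\alpha_1)^m$ needs $3m^2$ loops, whereas the flavour-blind rule allows it at $m^2$.

\paragraph{Infinite chains of mirror magnons.}
Ref.~\cite{pos} found infinitely many processes at a fixed order for disconnected four-point graphs. We can say in general when the estimate allows this, with the markers included.

Suppose first that the bridges of non-zero length cut the surface into polygons with no operators inside. On the sphere this means that the graph is connected. We claim that then
\begin{equation}
N_e\leq L\qquad\text{for every bridge }e .
\end{equation}
For $\ell_e\geq1$ this is immediate from eq.~\eqref{global}. If $\ell_e=0$, the bridge cuts its polygon into two trees of hexagons. Since $p_0\geq k_i$, each hexagon obeys $N_i\leq N_{i+1}+N_{i-1}+p_0$. Iterating over one tree, $N_e$ is at most the sum of its $p_0$ plus the number of magnons on its outer edges. Those edges have $\ell\geq1$, so the hexagons of each tree contribute at least $N_e$ to $2L$. This proves the claim.

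In all other cases there is a closed chain of hexagons glued along bridges of zero length. Placing $n$ magnons on each bridge of the chain gives $p_0=0$ everywhere, for every $n$. Our estimate does not exclude such processes.

\section{Conclusions and outlook}\label{sec:concl}

We have strengthened the weak-coupling bound on hexagon form factors in two directions. For mirror magnons it acquires the R-charge term $F$. This proves positivity in the presence of $Z$-markers and leads to the selection rule~\eqref{global}. For hexagons with physical magnons we found the optimal bound at given occupation numbers. Both results hold for arbitrary mirror bound states, and the cancellations observed in ref.~\cite{pos} are now derived from Yangian symmetry.

Several questions remain open. We have not shown that eq.~\eqref{mainF} is attained for every assignment of R-charges. We have not considered cancellations or divergences in the sums over bound states and the rapidity integrals. These are presumably needed to understand the infinite chains, and they are known to matter at wrapping order~\cite{BGK}.

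Finally, a string-frame hexagon really does contain negative powers of $g$ when $0<k_i<M_i$ and the bridge lengths vanish. Any general positivity statement for non-protected correlators must therefore use more than a single hexagon, for instance the constraints on the bridge lengths or the sum over partitions of a Bethe state.

\appendix

\section{Derivation of the scattering rules}\label{app:rules}

We evaluate $S$ in a basis obtained by acting with symmetry generators on $\Lambda$. Bases of this kind were used in ref.~\cite{ADLT} to construct the bound-state S-matrix. The new point is to choose the basis so that it stays non-degenerate at $g=0$.

Besides the four R-charge-lowering supercharges $\fq_{2\alpha},\bq_{2\alpha}$, which we call $\mathsf F^1,\dots,\mathsf F^4$, we use
\begin{equation}\label{T}
T=\hat r+\sum_{m,m'}K_{mm'}=\sum_mt_m+2\sum_{m>m'}K_{mm'},\qquad t_m=u_mr_m+K_{mm}.
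\end{equation}
The sum over all $m,m'$ is quadratic in the total generators, so $S$ intertwines $T$.

On each site $(\fq_m,\bq_m)$ is obtained from $(\sB,\sA)$ by a $2\times2$ matrix of unit determinant. The antisymmetric combination in $K_{mm}$ does not depend on this matrix. Moreover $K_{mm}$ commutes with $r_m$ and with the Lorentz $su(2)$, whose multiplets in $V_Q$ are distinguished by charge and spin. Hence $K_{mm}$ is diagonal on monomials, with entries independent of $g$ and of the rapidities.

\subsection{Generating the chain}\label{app:gen}

Consider a chain of $n$ sites in which the matrix at site $m$ is any complex matrix of unit determinant depending only on $u_1,\dots,u_m$. Let $\mathcal M$ be the smallest subspace that contains $\Lambda$ and is invariant under $T$ and the $\mathsf F^A$. We show that, for generic rapidities, $\mathcal M$ is the whole chain. Statements of this type are familiar for Yangians~\cite{CP}. We give a proof because our matrices are degenerate limits which themselves depend on the rapidities.

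On one site the $\mathsf F^A$ span the same space as $\sA_{2\alpha},\sB_{2\alpha}$. These map monomials to multiples of monomials, and they reach every monomial from $\Lambda$. This settles $n=1$.

For $n>1$ we write the chain as $W\otimes V$, where $V$ is the last site, and assume the claim for $W$. Then
\begin{equation}\label{Tsplit}
T=T_W+t_n+\sum_A\mathsf F^A_n\,\mathsf E^A_W+2\nu_0\,\mathsf R^-_n\mathsf R^+_W ,
\end{equation}
where the $\mathsf E^A_W$ are multiples of the raising supercharges of $W$. No operator with subscript $W$ depends on $u_n$. On $\Lambda_W$ the operator $T_W$ is a number $\tau$.

\paragraph{Step 1: $\Lambda_W\otimes V\subset\mathcal M$.}
Suppose that $\Lambda_W\otimes v\subset\mathcal M$ for a monomial $v$ of charge $r$, with $t_nv=tv$. Let $W_1\subset W$ be the subspace with one unit of charge less than $\Lambda_W$. For any $\omega_1,\dots,\omega_4\in\Lambda_W$ the space $\mathcal M$ contains
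\begin{equation}
X=\sum_A\mathsf F^A(\omega_A\otimes v)=\sum_A\big(\mathsf F^A_W\omega_A\otimes v+\sigma\,\omega_A\otimes\mathsf F^A_nv\big),
\end{equation}
where $\sigma=\pm1$ is the parity of $\Lambda_W$.

This vector lies in $(W_1\otimes v)\oplus(\Lambda_W\otimes V^{r-1})$, where $V^{r-1}$ is the subspace of charge $r-1$. That space is invariant under $T$, and the last term of eq.~\eqref{Tsplit} vanishes on it. There $T$ is block triangular, with diagonal blocks $T_W+t$ and $\tau+t_n$.

Let $t'$ be an eigenvalue of $t_n$ on $V^{r-1}$ and let $\pi$ be its projector. The number $z=\tau+t'-t$ equals $-u_n$ plus a term independent of $u_n$. For generic $u_n$ it is not an eigenvalue of $T_W$. The spectral projector $\Pi$ of $T$ at the eigenvalue $\tau+t'$ then gives
\begin{equation}
\Pi X=\sigma\sum_{A,B}\Big[\delta^{BA}+\mathsf E^B_W\,\frac1{z-T_W}\,\mathsf F^A_W\Big]\omega_A\otimes\pi\,\mathsf F^B_nv .
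\end{equation}
This vector is in $\mathcal M$, because $\Pi$ is a polynomial in $T$.

The bracket is an operator on four copies of $\Lambda_W$. It depends on $u_n$ only through $z$, is rational in $z$, and tends to the identity at large $z$. It is therefore invertible for generic $u_n$. Varying the $\omega_A$, we find $\Lambda_W\otimes\pi\mathsf F^B_nv\subset\mathcal M$ for every $B$ and every $\pi$. Summing over $\pi$ gives $\Lambda_W\otimes\mathsf F^B_nv\subset\mathcal M$. Step~1 now follows from the one-site statement.

\paragraph{Step 2: $W\otimes V\subset\mathcal M$.}
Let $W'$ be the space of all $w\in W$ such that $w\otimes V\subset\mathcal M$. It contains $\Lambda_W$ by step~1. It is invariant under $\mathsf F^A_W=\mathsf F^A-\mathsf F^A_n$.

Suppose that $W'$ contains all states of $W$ with charge greater than $r$. Then eq.~\eqref{Tsplit} shows that its charge-$r$ part is invariant under $T_W$. By the claim for $W$, that part contains all states of charge $r$. Descending in $r$ we obtain $W'=W$, which completes the induction.

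\subsection{Rules I and II}

Let the path of a block of $n$ magnons lie in the strip with centre $c$. Consider the rescaled supercharges
\begin{equation}\label{resc}
g^{-c}\,\Gamma_c\,\fq\,\Gamma_c^{-1},\qquad g^{c}\,\Gamma_c\,\bq\,\Gamma_c^{-1}.
\end{equation}
A mirror magnon in the strip has $\eta_m=c$, so its terms are regular at $g=0$ by eq.~\eqref{table}. A physical magnon has $\delta=\eta_m-c=\pm\frac12$. Up to coefficients of order one, its terms are
\begin{equation}
\begin{aligned}
s=+1:&\qquad \sB+g^{1+2\delta}\sA,&& \sA+g^{1-2\delta}\sB,\\
s=-1:&\qquad \sA+g^{1+2\delta}\sB,&& \sB+g^{1-2\delta}\sA,
\end{aligned}
\end{equation}
which are regular too.

The rescaling preserves the unit determinants and the form~\eqref{T} of $T$. The same is true of a further constant rescaling of $\fq$ and $\bq$ by inverse factors, which we use to make site $m$ depend on $u_1,\dots,u_m$ only. Section~\ref{app:gen} therefore applies at $g=0$.

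Choose a basis of the chain at $g=0$ consisting of vectors $P_j\omega_j$. Here $\omega_j\in\Lambda$, and $P_j$ is a product of $T$'s and lowering supercharges~\eqref{resc}. For $g\neq0$ the same expressions form the columns of a matrix $\mathcal B$. This matrix is regular and invertible at $g=0$, so $\mathcal B^{-1}=O(1)$.

Now let the reordered block lie in the strip with centre $c'$. We assume either that $c'=c$ or that there are no physical magnons, and set $\tilde S=\Gamma^{\rm out}_{c'}S(\Gamma^{\rm in}_c)^{-1}$. On $\Lambda$, eq.~\eqref{A12} shows that $S$ is of order $\sum_{\rm physical}s_m(\eta_m^{\rm in}-\eta_m^{\rm out})$. The matrices $\Gamma$ cancel this, so $\tilde S=O(1)$ on $\Lambda$.

The matrix $\tilde S$ intertwines $T$, and it intertwines the rescaled supercharges up to factors $g^{\pm(c-c')}$. The outgoing generators are regular as well. A basis vector of total charge $r$ contains $n-r$ supercharges. Commuting $\tilde S$ through $P_j$ and multiplying by $\mathcal B^{-1}$, we find
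\begin{equation}
\tilde S=O\big(g^{-|c-c'|(n-r)}\big)\qquad\text{on states of charge }r .
\end{equation}
For $c'=c$ this is rule~I. A fold has $n=2$ and $|c-c'|=1$, so it is $O(g^{r-2})$. The R-symmetry reflection $r\to-r$ then gives rule~II.

\subsection{Rule III}

We start with a one-site statement. For $\xi\neq0$ the two operators $\sB_{2\alpha}+\xi\sA_{2\alpha}$ alone generate $V_Q$ from $\Lambda$. Indeed, their image of $\Lambda$ is Lorentz invariant and has a component along each multiplet of zero charge. These multiplets have different spins, so the image contains all of them. For $f(\psi)$ of degree $Q-1$ we also have
\begin{equation}
(\sB_{21}+\xi\sA_{21})(\sB_{22}+\xi\sA_{22})\,\phi_1f=-\xi Q\,\phi_2f ,
\end{equation}
which gives all states of charge $-1$. For a mirror magnon $\xi\sim1$, so this applies at $g=0$ to $\fq_{2\alpha}$ and to $\bq_{2\alpha}$ separately.

Consider two up-steps; for down-steps one exchanges $\fq$ and $\bq$. Both before and after the exchange, the supercharges have the form
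\begin{equation}
\fq=g^{-1/2}\fq^{L}+g^{1/2}\fq^{R},\qquad \bq=g^{1/2}\bq^{L}+g^{-1/2}\bq^{R},
\end{equation}
where the operators on the left and right sites are of order one. Conjugation by $g^{\pm r_L}$ multiplies the lowering operators on the left site by $g^{\mp1}$. After an overall rescaling, the lowering supercharges tend at $g=0$ to
\begin{equation}
\big(\fq^L,\ \bq^L+\bq^R\big)\qquad\text{or}\qquad\big(\fq^L+\fq^R,\ \bq^R\big)
\end{equation}
for the upper and lower sign, respectively.

In either case one pair of operators acts on a single site and generates all of it from $\Lambda$. The other pair then generates the second site. Since $S=O(1)$ on $\Lambda$, the basis argument above gives $g^{\pm r_L}S\,g^{\mp r_L}=O(1)$ for both signs. This is rule~III.

\section{Saturation of the bounds}\label{app:sharp}

We show that eq.~\eqref{mainM} is attained when all mirror magnons are fundamental. The bridge factors are explicit and will be dropped.

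\paragraph{Mirror magnons.}
For $M_i=0$ we use decoupling, as in ref.~\cite{HH2}. Consider the two magnons closest to a corner, on adjacent mirror edges. When their rapidities coincide, $\mathcal H$ has a simple pole. Its residue is a non-zero constant tensor times $\mathcal H$ without that pair, see eq.~(2.28) of ref.~\cite{BCF}. The residue is an integral over a circle of fixed radius, so its order in $g$ cannot be lower than that of $\mathcal H$.

Remove pairs repeatedly from the two most populated edges. If $k_1>0$ this leaves $k=k_1$ magnons on one edge, and otherwise it leaves $k=N\bmod2$. The highest-weight fermionic component of the remaining hexagon has $S=\pm1$ and order $k^2=p_0$. Hence some component of the original hexagon has order exactly $p_0$.

\paragraph{Physical magnons.}
The orders of the scalar factors are known exactly, so it suffices to study $S$. This matrix is analytic near $u_m=\infty$ for a physical magnon, uniformly at small $g$. By Cauchy's formula its value there cannot be of lower order than at generic $u_m$.

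In this zero-momentum limit the fundamental S-matrix~\cite{Beisert,AFZ} transmits the magnon without changing any flavour. A fermion picks up only signs. A boson picks up $\pm U^{s}$ for every magnon on its left and $\pm U^{-s}$ for every magnon on its right. The total factor is
\begin{equation}
\pm\,\zeta_m^{2s_mb_m}\sim g^{-k_ib_m}.
\end{equation}
Choose bosons opposite an edge with $k_i>0$ and fermions elsewhere, and take the limit for one magnon at a time. Together with the previous paragraph, this saturates eq.~\eqref{mainM}.

\paragraph{A fermionic example.}
Take $k\geq2$ magnons $\mathbf u$ and a single physical magnon $x$, which enters and leaves as $\psi_1$. Scatter $x$ through $\mathbf u$ first. Let all mirror magnons be $\psi_1$, except that the first one met by $x$ enters as $\phi_1$ and the last one leaves as $\phi_1$.

Only one process contributes: $x$ picks up the boson, carries it through $k-2$ magnons and deposits it. Label the mirror magnon by $1$ and the physical one by $2$. The product of the two exchange amplitudes has the same order as the first expression below, and each transmission is given by the second~\cite{Beisert,AFZ}:
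\begin{equation}
\frac{(x_1^+-x_1^-)(x_2^+-x_2^-)}{(x_2^--x_1^+)^2}\,\frac{U_1}{U_2}\sim g^{-1},\qquad
\frac{x_2^--x_1^-}{x_2^--x_1^+}\,U_1\sim g^{-1}.
\end{equation}
The amplitude is therefore of order $g^{1-k}$. The remaining reordering of $\mathbf u$ and its inverse are $O(1)$ by rule~III. Thus some component of the hexagon has order $k^2-(k-1)$, which saturates eq.~\eqref{physB} with $M_1=1$ and $B_1=0$.

\end{document}
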